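\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\spoint}{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} }
\newcommand{\tpoint}[1]{\vspace{2mm}\par\noindent{\bf #1} }
\newcommand{\partname}{}
\newcommand{\heading}[1]{\vspace{3mm}\begin{center}{\bf #1}\end{center}}
\newtheorem*{nthm}{Theorem}
\newtheorem*{nlem}{Lemma}
\newtheorem*{nprop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\hG}{\widehat G}\newcommand{\hP}{\widehat P}\newcommand{\hB}{\widehat B}
\newcommand{\hU}{\widehat U}\newcommand{\hK}{\widehat K}\newcommand{\hA}{\widehat A}
\newcommand{\hH}{\widehat H}\newcommand{\hgam}{\widehat\Gamma}
\newcommand{\dd}{\mathbf D}\newcommand{\cc}{\mathbf c}\newcommand{\sm}{\mathsf m}
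\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Growth and zeros of loop Eisenstein series]{Growth and zeros of cuspidal Eisenstein series on loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garland, Miller and Patnaik proved that the loop group Eisenstein series induced from a spherical cusp form $\phi$ on the underlying Chevalley group is entire. We determine how fast this entire function grows and how many zeros it has. At almost every point of the loop group, the logarithm of its maximum modulus on the disc of radius $R$ is asymptotic to $\frac{j(\phi)}{4r}R\log^2R$, and the number of its zeros in that disc is asymptotic to $1/\pi$ times this. Here $r$ is the degree parameter and $j(\phi)$ is the largest Dynkin index of a nilpotent orbit supporting a Fourier coefficient of $\phi$. Entirety and the upper bound are proved for all $K$-finite cusp forms, of any level.
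\end{abstract}

\maketitle

\section{Introduction}

\spoint
An Eisenstein series on a reductive group converges only in part of its parameter space, and its continuation has poles in general. Cuspidal Eisenstein series on loop groups behave differently. Let $\phi$ be a spherical cusp form on a Chevalley group $G$ over $\Q$, and let $E_{\phi,\nu}(g)$ be the series (\ref{eis}) that it induces on the loop group of $G$. Garland \cite{G5} showed that this series converges for large $\re\nu$, and Liu \cite{Liu} treated number fields. Garland, Miller and Patnaik \cite{GMP} then proved that it converges absolutely for every $\nu\in\C$. Carbone, Lee and Liu obtained entirety results, again for unramified cusp forms, on rank two hyperbolic groups \cite{CLL1} and for the maximal parabolics of Kac--Moody groups that have their Property RD \cite{CLL2}.

Over function fields one knows what kind of entire function appears: Braverman and Kazhdan \cite[Theorem 5.2]{BK} showed that the series is a finite sum, hence an exponential polynomial in $\nu$. Over $\Q$ the papers above determine neither the growth of $E_{\phi,\nu}$ nor the distribution of its zeros. We determine both, and find that they are governed by the nilpotent orbits attached to $\phi$.

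\spoint\label{main}
The series lives on a slice $\exp(r\dd)\hG$ of the extended loop group, where $r>0$ is fixed. Let $\Omega_b$ be the part of this slice on which the logarithmic Iwasawa torus coordinates are bounded by $b$ (see \S\ref{loop}). Put
\[
M(R,g)=\max_{|\nu|\le R}|E_{\phi,\nu}(g)|,
\]
and let $n(R,g)$ count the zeros of $\nu\mapsto E_{\phi,\nu}(g)$ in $|\nu|\le R$, with multiplicity. The Dynkin index of an $\mathfrak{sl}_2$-triple $(e,h,f)$ is the integer $(h,h)/2$. We write $j(\phi)$ for the largest Dynkin index of a rational triple whose Fourier coefficient does not vanish on $\phi$ (see \S\ref{fourier}).

\begin{nthm}
Let $\phi\ne0$ be a spherical cusp form on a simple Chevalley group $G$ over $\Q$. The following hold as $R\to\infty$.

\noindent i) For every $b>0$,
\[
\log\sup_{g\in\Omega_b}M(R,g)=\frac{j(\phi)}{4r}\,R\,(\log R+\log\log R)^2+O(R\log R).
\]
ii) For almost every $g$,
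\[
\log M(R,g)=\frac{j(\phi)}{4r}\,R\log^2R+O_g(R\log R\,\log\log R).
\]
iii) For almost every $g$,
\[
n(R,g)\sim\frac{j(\phi)}{4\pi r}\,R\log^2R,
\]
and for each $\epsilon>0$ only $o(R\log^2R)$ of these zeros satisfy $|\re\nu|\ge\epsilon R$.
\end{nthm}

Thus $E_{\phi,\nu}(g)$ has order at most one for every $g$, and order one and infinite type for almost every $g$. The index $j(\phi)$ is at most that of the principal triple, with equality exactly when $\phi$ is generic. For instance $j(\phi)=(N^3-N)/6$ for every cusp form on $SL_N$, and $j(\phi)=1240$ for a generic cusp form on $E_8$. One can therefore tell whether a spherical cusp form on $E_8$ is generic by counting the zeros of its Eisenstein series on $E_9$.

The exceptional set in ii) and iii) cannot be removed. If $\phi$ is an odd Maass form for $SL_2(\Z)$, conjugation by $\operatorname{diag}(1,-1)$ shows that $E_{\phi,\nu}(\exp r\dd)=0$ for all $\nu$.

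Sphericality is assumed in \cite{GMP} because the series had not been defined for other $K$-types. We give a definition in \S\ref{sections}, and Theorem~\ref{upper} proves entirety, with the upper bound in i), for all $K$-finite cusp forms. Our lower bounds are proved only in the spherical case, and we consider only the parabolic subgroup treated in \cite{GMP}.

\spoint
We now outline the proof and indicate where its ideas come from. The upper bound follows the plan of \cite{GMP}: an Iwasawa inequality and the decay of $\phi$ dominate the series by one of Garland's convergent series. Both ingredients are needed here with their best constants. Exponential decay of cusp forms is due to Bernstein and to Kr\"otz and Opdam \cite{KO}. We apply their contour shift to a smaller unipotent group, which is found by an extremal problem (Lemma~\ref{extremal}). The solution of that problem borrows from the deformation of Whittaker pairs by Gomez, Gourevitch and Sahi \cite{GGS} and from Kempf's optimal cocharacters \cite{Ke}.

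Most of the work is in the lower bound, where cancellation between many large terms must be excluded. In Section~\ref{sec:lower} we construct a Fourier coefficient of $E_{\phi,\nu}$ to which a single, very long, Bruhat cell contributes. It is an integral of a Fourier coefficient of $\phi$. The latter is bounded below in the Appendix by a convexity argument of the kind used in unique continuation (cf.\ \cite{GL}). We estimate the integral for large positive $\nu$, where it does not oscillate, and pass to negative $\nu$ by interpolation. Section~\ref{sec:ae} spreads the resulting bound from one point to almost all points by restricting to lines, in the manner of Brudnyi and Ganzburg \cite{BG}. Statements are cited by the number of the paragraph that contains them.

\section{Notation}

The letters $c$ and $C$ denote positive constants that may change from line to line. They, and all implied constants, may depend on $G$, $r$, $b$ and the inducing data.

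\heading{A. Finite Dimensional Groups}

\spoint\label{fd}
Let $G$ be a simply connected simple Chevalley group with Lie algebra $\fg$; forms on isogenous groups are pulled back to $G$. Fix opposite Borel subgroups $B=TU$ and $B^-$, with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_\ell$ and highest root $\alpha_0$. Normalize the invariant form by $(\alpha_0,\alpha_0)=2$, and use it to identify $\fh=\operatorname{Lie}T(\R)$ with its dual. Let $\fh^+$ be the closed dominant chamber, $Q^\vee$ the coroot lattice and $\rho^\vee$ the sum of the fundamental coweights.

Let $K=K_\infty G(\widehat\Z)$ be the standard maximal compact subgroup of $G(\A)$, and let $H:G(\A)\to\fh$ be the logarithm of the Iwasawa projection. For a unipotent group $N$ we give $[N]=N(\Q)\backslash N(\A)$ volume one. Cusp forms are $K$-finite and $Z(\fg)$-finite, and hence bounded. A cusp form is \emph{spherical} if it is right $K$-invariant.

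To measure height in the cusp, put
\[
|H|_+=\max\{(\mu,H):\mu\in\fh^+,\ |\mu|\le1\},\qquad d(m)=\sup_{\delta\in G(\Q)}|H(\delta m)|_+ .
\]
By reduction theory every point of $G(\Q)\backslash G(\A)$ has a representative $\exp(H)x$, with $H\in\fh^+$ and $x$ in a fixed compact subset of $G(\R)K$. For such a representative,
\begin{equation}\label{height}
d(\exp(H)x)=|H|+O(1).
\end{equation}
Indeed, right multiplication by $x$ changes $H(\cdot)$ by a bounded amount, and we have $(\mu,H(\delta\exp H))\le(\mu,wH)$ for $\delta\in B(\Q)wB(\Q)$ and $\mu\in\fh^+$.

\heading{B. A Lemma on Fourier Coefficients}

\spoint\label{fourier}
For $H\in\fh$ let $\fg^H_a$ be the $a$-eigenspace of $\ad H$, and define $\fg^H_{>a}$, $\fg^H_{\le a}$, etc.\ accordingly. These spaces are all defined over $\Q$. Let $N^H_{>1}$, $N^H_{\ge1}$, $P_H$ and $P^-_H$ be the connected groups with Lie algebras $\fg^H_{>1}$, $\fg^H_{\ge1}$, $\fg^H_{\ge0}$ and $\fg^H_{\le0}$. Let $\psi$ be the standard character of $\Q\backslash\A$. For $f\in\fg^H_{-1}(\Q)$ set
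\[
\phi_H(m)=\int_{[N^H_{>1}]}\phi(xm)\,dx,\qquad
\phi_{H,f}(m)=\int_{[N^H_{\ge1}]}\phi(xm)\,\overline{\psi((f,\log x))}\,dx .
\]
Since $N^H_{\ge1}/N^H_{>1}$ is abelian, $\phi_H=\sum_f\phi_{H,f}$. If $(e,h,f)$ is a rational $\mathfrak{sl}_2$-triple with $h\in\fh$, then $\phi_{h/2,f}$ is the usual Fourier coefficient attached to the orbit of $f$. We define
\[
j(\phi)=\max\{(h,h)/2:\phi_{h/2,f}\not\equiv0\},
\]
the maximum being over all such triples.

\spoint\label{extremal}
The index $j(\phi)$ solves an extremal problem.

\begin{nlem}
Let $\phi\neq0$ be a cusp form. The set $\mathcal P=\{H\in\fh:\phi_H\not\equiv0\}$ is a compact $W$-invariant neighborhood of $0$. Let $\kappa=\max_{H\in\mathcal P}|H|$, let $H_0\in\mathcal P\cap\fh^+$ have length $\kappa$, and suppose that $\phi_{H_0,f}\not\equiv0$.

\noindent i) We have $2H_0\in Q^\vee$ and $j(\phi)=2\kappa^2$. Moreover $\kappa\le|\rho^\vee|$, with equality exactly when $\phi$ is generic.

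\noindent ii) If $H\in\fh^+$, $|H|\le\kappa$, $\delta\in G(\Q)$ and $\Ad(\delta)f\in\fg^H_{\le-1}$, then $H=H_0$ and $\delta\in P^-_{H_0}(\Q)$.
\end{nlem}

\begin{proof}
The set $\mathcal P$ is $W$-invariant because $\phi$ is automorphic, and $\phi_H=\phi$ for small $H$. For $H'$ near $H$ we have $N^H_{>1}\subset N^{H'}_{>1}\subset N^H_{\ge1}$, so $\phi_H\equiv0$ implies $\phi_{H'}\equiv0$. Thus $\mathcal P$ is closed. If $H\in\fh^+$ and some $\alpha_i(H)>1$, then $N^H_{>1}$ contains the unipotent radical of a maximal parabolic as a normal subgroup, and $\phi_H\equiv0$. The fundamental coweights have positive inner products, so $\kappa\le|\rho^\vee|$, with equality only if $H_0=\rho^\vee$.

We claim that
\begin{equation}\label{cone}
(Z,H_0)>0\quad\text{whenever }0\ne Z\in\fh\text{ and }f\in\fg^Z_{\le0}.
\end{equation}
Let $H=H_0-\epsilon Z$ with $\epsilon>0$ small. Then $N^H_{>1}$ is generated by $N^{H_0}_{>1}$ and the root groups with $\alpha(H_0)=1$ and $\alpha(Z)<0$. The character defined by $f$ is trivial on all of these, so $\phi_{H_0,f}\not\equiv0$ forces $H\in\mathcal P$. Hence $|H_0-\epsilon Z|\le|H_0|$, which gives (\ref{cone}). Let $G_0$ be the centralizer of $H_0$. As $\phi_{H_0,\Ad(\delta)f}(\delta m)=\phi_{H_0,f}(m)$ for $\delta\in G_0(\Q)$, (\ref{cone}) also holds for every $G_0(\Q)$-conjugate of $f$.

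Taking $Z=-H_0$ shows that $f\neq0$. By the graded Jacobson--Morozov theorem, $f$ lies in a rational triple $(e,h,f)$ with $h\in\fg^{H_0}_0$. After conjugating by $G_0(\Q)$ we may assume $h\in\fh$. Then $h/2-H_0$ commutes with $f$, and applying (\ref{cone}) to $\pm(h/2-H_0)$ shows that $h=2H_0$. So $2H_0$ is a cocharacter of $T$, and $j(\phi)\ge2\kappa^2$. The reverse inequality holds because $\phi_{h/2,f}\not\equiv0$ implies $h/2\in\mathcal P$. Since the triples with $h=2\rho^\vee$ are the principal ones, i) follows.

For ii), write $\delta=p_1wp_2$ with $p_1,p_2\in B^-(\Q)$. As $B^-$ preserves $\fg^H_{\le-1}$, the vector $\Ad(p_2)f$ lies in $\fg^{w^{-1}H}_{\le-1}$. So does its component $f'$ in $\fg^{H_0}_{-1}$, which is $G_0(\Q)$-conjugate to $f$. Thus $f'\in\fg^Z_{\le0}$ for $Z=w^{-1}H-H_0$. If $Z\ne0$, then (\ref{cone}) gives $|H|=|H_0+Z|>\kappa$, a contradiction. Therefore $w^{-1}H=H_0$. Both $H$ and $H_0$ are dominant, so $H=H_0$ and $w\in G_0$.
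\end{proof}

We keep the notation $\kappa$ and $H_0$, abbreviate $\phi_f=\phi_{H_0,f}$, and put
\begin{equation}\label{Psi}
\tau(m)=\frac{(H_0,H(m))}{\kappa^2},\qquad \Psi(R)=\frac{\kappa^2}{2r}\,R\log^2(R\log R).
\end{equation}
By the lemma, $\Psi(R)$ is the main term in Theorem~\ref{main}~i).

\heading{C. Loop Groups and Eisenstein Series}

\spoint\label{loop}
References for this part are \cite{G1}, \cite{Kac} and \cite[\S2]{GMP}. For a field $F$ let $\hG_F$ be Garland's loop group. We take its simply connected form, which acts on all integrable highest weight modules; this choice does not affect the Eisenstein series. It is a central extension of $G(F((t)))$ by $F^\times$, split over $G(F[[t]])$. Let $\hP$ be the preimage of $G(F[[t]])$, and let $\hB\supset\hU$ be the standard Borel subgroup and its pro-unipotent radical. For $n\ge1$ let $\hU_n\subset G(F[[t]])$ be the kernel of reduction modulo $t^n$.

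Write $\hG=\hG_\R=\hU\hA\hK$. The group $\hK$ is generated by the rotation subgroups attached to the simple roots, and preserves the standard inner product $\{\cdot,\cdot\}$ on each highest weight module. The groups $\hgam\subset\hG$ and $\hK_p\subset\hG_{\Q_p}$ are the stabilizers of the Chevalley lattices. We embed $\hgam$ diagonally in the restricted product $\hG_\A$, and put $\hK_\A=\hK\prod_p\hK_p$.

Let $\cc$ be the canonical central element, $\dd$ the degree operator, and $\eta=\exp(r\dd)$, placed at the real place. Each $g\in\eta\hG_\A$ has the form $u\eta zmk$ with $u\in\hU_1(\A)$, $z\in\A^\times$ central, $m\in G(\A)$ and $k\in\hK_\A$. The quantities
\[
y(g)=|z|,\qquad \sm(g)=mK,\qquad H(g)=H(m),\qquad \hH(g)=\log y(g)\,\cc+H(g)+r\dd
\]
depend only on $g$. We use the same notation on $\hG_\A$, with $r=0$. Finally,
\[
\Omega_b=\{g\in\eta\hG:|H(g)|\le b,\ |\log y(g)|\le b\}.
\]

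\spoint\label{weyl}
Let $\iota$ be the minimal positive imaginary root. Let $\Lambda$ be the weight with $\la\Lambda,\cc\ra=1$ that vanishes on $\fh$ and $\dd$, and let $v_\Lambda$ be a primitive highest weight vector of norm one in the corresponding module. At each place $y(g)=\|g^{-1}v_\Lambda\|^{-1}$.

For $\mu\in Q^\vee$ let $t_\mu\in\hgam\cap\hK$ lift the loop $t^{-\mu}$. It conjugates $X_\alpha t^i$ to $X_\alpha t^{i-\alpha(\mu)}$ for a root vector $X_\alpha$, and
\begin{equation}\label{trans}
t_\mu\Lambda=\Lambda+\mu-\tfrac12|\mu|^2\iota
\end{equation}
by \cite[\S6.5]{Kac}. The group $\hG_\Q$ is the disjoint union of the cells $\hP_\Q t_\mu\hP_\Q$, $\mu\in Q^\vee\cap\fh^+$. We say that the elements of this cell have \emph{type} $\mu$.

For dominant $\mu$ let $U_\mu$ be the unipotent group with roots $\alpha+i\iota$, $1\le i<\alpha(\mu)$. The group $V_\mu=t_\mu U_\mu t_\mu^{-1}$ has roots $\alpha-i\iota$, $1\le i<\alpha(\mu)$, and is normalized by $B$ and by $\eta$.

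\spoint\label{sections}
Let $\phi\neq0$ be any cusp form, and let $\mathcal V$ be the span of its right $K$-translates. A \emph{bounded section} for $\phi$ is a function $\Phi$ on $\eta\hG_\A$, left invariant under $\hU_1(\A)$ and the central $\A^\times$, such that the functions $\phi^k(m)=\Phi(\eta mk)$, $k\in\hK_\A$, form a bounded subset of $\mathcal V$. For $g\in\eta\hG$ we define
\begin{equation}\label{eis}
E_{\Phi,\nu}(g)=\sum_{\gamma\in(\hgam\cap\hP)\backslash\hgam}y(\gamma g)^\nu\,\Phi(\gamma g).
\end{equation}
The index set is in bijection with $\hP_\Q\backslash\hG_\Q$, and any representatives lying in $\hG_\A$ may be used. If $\phi$ is spherical we take $\Phi=\phi\circ\sm$ and write $E_{\phi,\nu}$. This is the series of \cite{G5,GMP}.

Every $\phi$ is the value $\phi^1$ of a bounded section built from matrix coefficients. To see this, choose a finite dimensional representation $V$ of $G(\C)$, a $K_\infty$-map $l:V\to\mathcal V$ and $\xi\in V$ with $l(\xi)=\phi$. Realize $V$ as the degree zero part of a sum of integrable highest weight modules of even level, and let $\pi$ be the orthogonal projection onto $V$. Let $q$ be a level of $\phi$. If the finite part of $k\in\hK_\A$ is congruent modulo $q$, on the lattices of the fundamental modules, to an element of $\prod_p(\hK_p\cap\hP_{\Q_p})$ with image $k_0\in G(\widehat\Z)$, let $\phi^k$ be the right translate of $l(\pi(k_\infty\xi))$ by $k_0$. Otherwise let $\phi^k=0$. This has the equivariance under $\hK_\A\cap\hP_\A$ needed to define $\Phi$.

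We shall use Garland's convergence theorem (\cite{G3} and \cite[Theorem 3.2]{G5}; see also \cite[Theorem 4.4]{GMP}). It states that if $\nu_0$ exceeds twice the dual Coxeter number, then $\sum_\gamma y(\gamma g)^{\nu_0}$ converges uniformly on a fundamental domain for $\hgam\cap\hU$ in $\Omega_b$. We fix such a $\nu_0$.

\spoint\label{coords}
List the Chevalley basis of $\operatorname{Lie}\hU$ by increasing height as $X_1,X_2,\dots$. The degree of $X_i$ in $t$ is at least $ci-C$. The map
\[
u(x)=\exp(x_1X_1)\exp(x_2X_2)\cdots
\]
is a bijection from $\R^{\mathbb N}$ onto $\hU(\R)$. For each $i$, the group $\hU(\Z)\subset\hgam$ contains an element whose left action fixes $x_1,\dots,x_{i-1}$ and adds $1$ to $x_i$. As with Malcev coordinates in finite dimensions, every unit box $\prod_i[a_i,a_i+1)$ is a fundamental domain for $\hU(\Z)$, and its Lebesgue measure induces the invariant probability measure on $\hU(\Z)\backslash\hU(\R)$. The words ``almost every'' refer to the product of this measure and Haar measure on
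\[
\hU(\Z)\backslash\eta\hG/\hK\cong\hU(\Z)\backslash\hU(\R)\times\hA .
\]

\section{Iwasawa Inequalities}

\spoint\label{iw}
We first compare the central and classical components of $\gamma g$. The constant $1/2r$ below is the one that appears in (\ref{Psi}).

\begin{nlem}
Let $g\in\eta\hG$, let $\gamma\in\hgam$ have type $\mu$, and put $d_\gamma=d(\sm(\gamma g))$. Then
\[
-\frac{|H(g)|^2}{2r}\le\log\frac{y(g)}{y(\gamma g)}\le\frac{d_\gamma^2}{2r}
\qquad\text{and}\qquad r|\mu|\le d_\gamma+|H(g)| .
\]
\end{nlem}

\begin{proof}
Nothing changes if $\gamma$ is multiplied on the left by $G(\Z)$. So we may assume that $\gamma\in\hB w\hB$, where $w^{-1}\alpha_i>0$ for $1\le i\le\ell$. Then $w\Lambda$ is dominant on $\fh$, so $w\in t_\mu W$. By \cite[Lemma 3.2]{GMP} and \cite[Lemma 6.1]{G4},
\[
\hH(\gamma g)=w\hH(g)-\sum_{\beta>0,\ w^{-1}\beta<0}c_\beta\beta^\vee\qquad\text{with all }c_\beta\ge0 .
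\]
Each $\beta$ here satisfies $\la\Lambda,\beta^\vee\ra\ge0\ge\la w\Lambda,\beta^\vee\ra$. Pair the identity with $\Lambda$ and with $w\Lambda$. Since $w\Lambda=t_\mu\Lambda$ and $w^{-1}\Lambda=t_{\mu'}\Lambda$ with $|\mu'|=|\mu|$, formula (\ref{trans}) gives
\[
\tfrac r2|\mu|^2-|\mu|\,|H(g)|\le\log\frac{y(g)}{y(\gamma g)}\le(\mu,H(\gamma g))-\tfrac r2|\mu|^2\le|\mu|d_\gamma-\tfrac r2|\mu|^2 .
\]
Completing the squares proves the first assertion, and comparing the two ends proves the second.
\end{proof}

\spoint\label{red}
We also need a standard piece of reduction theory.

\begin{nlem}
There is $b_0>0$ such that every $g\in\eta\hG$ has a translate $g'\in\hgam g$ with $y(g')\ge y(g)$ and $|H(g')|\le b_0$.
\end{nlem}

\begin{proof}
By Garland's theorem $y$ attains a maximum on $\hgam g$, say at $g'$. Translating by $G(\Z)$, we may assume that $\alpha_i(H(g'))\ge\log(\sqrt3/2)$ for $1\le i\le\ell$. Translating by $\hU_1(\Z)$, we may also assume that the unipotent coordinate of $g'$ along the simple root $\iota-\alpha_0$ lies in $[-\frac12,\frac12]$. The reflection in this root does not increase $y(g')$, and the usual computation in $SL_2$ then gives $r-\alpha_0(H(g'))\ge\log(\sqrt3/2)$. These inequalities bound $H(g')$.
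\end{proof}

\spoint\label{neg}
On $V_\mu$ the classical component is controlled linearly by the central one. For $v\in V_\mu(\A)$ put $L(v)=-\log y(v)$. For $z\in G(\R)$ let $\operatorname{dist}(z)$ be the distance from $zK_\infty$ to the base point of the symmetric space.

\begin{nlem}
We have $L(v)\ge0$ and $|H(v)|\le CL(v)$. If $L(v)<\log2$, then $\sm(v)=zK$ with $z\in G(\R)$ and $\operatorname{dist}(z)\le CL(v)$. The constant does not depend on $\mu$.
\end{nlem}

\begin{proof}
We work at one place $p\le\infty$, and write $L_p$ and $m_p$ for the local components of $L(v)$ and $\sm(v)$. Let $\xi$ be a vector of degree zero in a fundamental module of level $a$. Then $v^{-1}\xi-\xi$ has no component of degree zero, so
\[
\|\xi\|\le\|v^{-1}\xi\|=e^{aL_p}\|m_p^{-1}\xi\| .
\]
Taking $\xi=v_\Lambda$ gives $L_p\ge0$. The other modules show that $m_p$ has norm at most $e^{CL_p}$ in each fundamental representation of $G$. By the Cartan decomposition this bounds $|H(m_p)|$ by $CL_p$, and $\operatorname{dist}(m_\infty)$ by $CL_\infty$. For finite $p$ we have $L_p\in\Z\log p$, and $L_p=0$ forces $m_p\in G(\Z_p)$.
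\end{proof}

\spoint\label{complex}
The next lemma continues the Iwasawa components of $\gamma g$ to a complex neighborhood of $g$ whose size does not depend on $\gamma$. For $Z=\sum_{i\ge0}Z_it^i\in\fg_\C[[t]]$ put $\|Z\|=\sum_i\|Z_i\|$.

\begin{nlem}
Let $\epsilon>0$ be small in terms of $G$. Let $Z(\zeta)\in\fg_\C[[t]]$ be holomorphic on a disc centered at $0$ and real for real $\zeta$, with $\|Z(\zeta)\|\le\epsilon$. Let $g\in\hU\eta\hA$, and let $\gamma\in\hgam$ have type $\mu$. Then there are a representative $m\in G(\R)$ of $\sm(\gamma g)$ and holomorphic functions $q(\zeta)\in\C$ and $X(\zeta)\in\fg_\C$ on the disc such that
\[
|q(\zeta)|\le y(\gamma g)^{-2}e^{C|\mu|},\qquad\|X(\zeta)\|\le C\epsilon,
\]
and such that $y(\gamma ge^{Z(\zeta)})^{-2}=q(\zeta)$ and $\sm(\gamma ge^{Z(\zeta)})=me^{X(\zeta)}K$ for real $\zeta$.
\end{nlem}

\begin{proof}
Put $\xi=(\gamma g)^{-1}v_\Lambda$ and $q=\{e^{-Z}\xi,e^{-Z}\xi\}$, where the inner product is extended bilinearly. By (\ref{trans}), $\xi$ lies in the sum of the eigenspaces of $-\dd$ with eigenvalue at most $|\mu|^2/2$. This space is stable under $\fg[[t]]$. For an orthonormal basis $Y_a$ of $\fg$, the Sugawara formula \cite[\S12.8]{Kac} expresses $-\dd$ as a positive multiple of
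\[
\sum_aY_a^*Y_a+2\sum_{i\ge1}\sum_a(Y_at^i)^*(Y_at^i).
\]
Hence each $Y_at^i$ with $i\ge0$ has norm at most $C|\mu|$ on that space. So does $Z$, and the bound on $q$ follows.

For the classical component we use the Toeplitz operator formula for spectral factorization. Let $m\in G(\R)$ and $k\in\hK$ be the Iwasawa components of $\gamma g$, so that $\sm(\gamma ge^Z)=m\,\sm(ke^Z)$. For real $\zeta$ write $ke^Z=pk'$ with $p\in\hP$ and $k'\in\hK$. Write the image of $p$ in $G(\R)$ as $e^Xk_0$, with $k_0\in K_\infty$ and $\ad X$ symmetric.

Through the adjoint action, $\hK$ acts orthogonally on $\mathcal H=\fg_\R\otimes\ell^2(\Z)$ by Laurent polynomial loops, because its generators do. Therefore $\Ad(p)^{\pm1}$ are bounded on $\mathcal H$. They preserve $\mathcal H_+=\fg_\R\otimes\ell^2(\Z_{\ge0})$. Let $A$ be the restriction of $\Ad(p)$ to $\mathcal H_+$, and let $\mathcal T$ be the compression to $\mathcal H_+$ of
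\begin{equation}\label{toep}
(\Ad(p)^{-1})^{T}\Ad(p)^{-1}=\Ad(k)\,e^{-(\ad Z)^T}e^{-\ad Z}\,\Ad(k)^{-1}.
\end{equation}
Then $\mathcal T^{-1}=AA^T$. Since $A$ does not lower degrees, the degree zero diagonal block of $\mathcal T^{-1}$ is $e^{2\ad X}$. The right side of (\ref{toep}) is holomorphic in $\zeta$ and equals $1+O(\epsilon)$ in operator norm, uniformly in $k$. The same is then true of that block, and its logarithm continues $2\ad X$ to the disc with norm $O(\epsilon)$. The continuation takes values in $\ad\fg_\C$ by the identity theorem.
\end{proof}

\section{Entirety and the upper bound}

\spoint\label{decay}
The other ingredient of the upper bound is a decay estimate, which is proved in the Appendix.

\begin{nthm}
Let $\phi\ne0$ be a cusp form. There is a neighborhood $\mathcal O$ of $1$ in $G(\C)$ to which all the functions $z\mapsto\phi(mz)$, $m\in G(\A)$, extend holomorphically, and
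\[
|\phi(mz)|\le C\exp\big(-c\,e^{d(m)/\kappa}\big)\qquad(z\in\mathcal O).
\]
\end{nthm}

\spoint\label{upper}
We can now treat arbitrary $K$-finite data.

\begin{nthm}
Let $\phi\neq0$ be a cusp form of any level and $K$-type, and let $\Phi$ be a bounded section for $\phi$. Then $E_{\Phi,\nu}(g)$ converges absolutely for all $\nu\in\C$ and $g\in\eta\hG$, and is entire in $\nu$. For $g\in\Omega_b$, the sum of the absolute values of its terms is at most
\[
\exp(\Psi(R)+CR\log R)\quad\text{if }\re\nu=-R\le-3,
\]
and at most $Ce^{C|\re\nu|}$ if $\re\nu\ge-3$.
\end{nthm}

\begin{proof}
Write $\mu_\gamma$ for the type of $\gamma$. We show that for any fixed $C_0,c>0$,
\begin{equation}\label{major}
\sum_\gamma y(\gamma g)^{-R}\exp\big(C_0R|\mu_\gamma|-ce^{d_\gamma/\kappa}\big)\le\exp(\Psi(R)+CR\log R)
\end{equation}
for $g\in\Omega_b$ and $R\ge3$. The factor involving $C_0$ will be needed in Section~\ref{sec:ae}. By Lemma~\ref{iw} the numbers $y(\gamma g)$ are bounded above on $\Omega_b$, so Garland's series $\sum y(\gamma g)^{\nu_0}$ is bounded there. By the same lemma, the term of (\ref{major}) indexed by $\gamma$ is at most $y(\gamma g)^{\nu_0}e^{\varphi(d_\gamma/\kappa)}$, where
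\[
\varphi(x)=\frac{\kappa^2}{2r}(R+\nu_0)x^2+CR(1+x)-ce^x .
\]
We have $\varphi'(x)<0$ for $x\ge\log(R\log R)+C_1$, with a suitable constant $C_1$. For smaller $x\ge0$, dropping the last term gives $\varphi(x)\le\Psi(R)+O(R\log R)$. This proves (\ref{major}).

Since $\mathcal V$ has a basis of $K$-translates of $\phi$, Theorem~\ref{decay} gives $|\Phi(\gamma g)|\le C\exp(-ce^{d_\gamma/\kappa})$. So the first bound follows from (\ref{major}). The second follows from the case $R=3$, because $y(\gamma g)$ is bounded above. A Dirichlet series that converges absolutely everywhere converges locally uniformly, and is therefore entire.
\end{proof}

\section{Fourier coefficients and the lower bound}\label{sec:lower}

In this section and the next, $\phi\ne0$ is spherical.

\spoint\label{large}
The following converse to Theorem~\ref{decay} is also proved in the Appendix.

\begin{nthm}
For each sufficiently large $s$ there are $f\in\fg^{H_0}_{-1}(\Q)$ and $m\in U(\R)\exp\fh$, with $|H(m)|\le C\log s$, such that
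\begin{align}
|\phi_f(m)|\,e^{s\tau(m)}&\ge e^{s\log s-Cs},\label{la}\\
|\phi_f(mz)|&\le2|\phi_f(m)|\,e^{-s\tau(z)}&&(z\in G(\A)),\label{lb}\\
|\phi_f(mz)-\phi_f(m)|&\le Cs\operatorname{dist}(z)\,|\phi_f(m)|&&(z\in G(\R),\ \operatorname{dist}(z)\le1/s).\label{lc}
\end{align}
\end{nthm}

\spoint\label{onecell}
Let $n\ge2$ be even. Each $f\in\fg(\Q)$ defines a character $\psi_f$ of $\hU_n/\hU_{n+1}$ by $\exp(Yt^n)\mapsto\psi((f,Y))$. It is invariant under conjugation by $\hU_1$. Put
\[
E^f_\nu(g)=\int_{\hU_n(\Z)\backslash\hU_n(\R)}E_{\phi,\nu}(xg)\,\overline{\psi_f(x)}\,dx .
\]

\begin{nprop}
Suppose that $f\in\fg^{H_0}_{-1}(\Q)$ and $\phi_f\not\equiv0$, and let $\mu=nH_0\in Q^\vee$. Then for all $\nu\in\C$ and $g\in\eta\hG$,
\[
\int_{U_\mu(\Z)\backslash U_\mu(\R)}E^f_\nu(xg)\,dx=\int_{U_\mu(\A)}y(t_\mu xg)^\nu\,\phi_f(\sm(t_\mu xg))\,dx .
\]
\end{nprop}

\begin{proof}
Put $\Phi_\nu=y^\nu\cdot(\phi\circ\sm)$. All rearrangements below are justified by Theorem~\ref{upper}. Let $\lambda\in Q^\vee\cap\fh^+$. The cosets of type $\lambda$ are represented by the elements $t_\lambda u\delta$, with $u\in U_\lambda(\Q)$ and $\delta$ running over representatives of $P^-_\lambda(\Q)\backslash G(\Q)$.

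Fix $\lambda$ and $\delta$. The sum $\sum_u\Phi_\nu(t_\lambda u\delta xg)$ is an automorphic function of $x$ on a finite dimensional quotient $\hU_1/\hU_N$, so it can be integrated adelically. Put $S=\hU_n\cap t_\lambda^{-1}\hP t_\lambda$ and $U'=\hU_n\cap U_\lambda$, so that $\hU_n=SU'$ with uniqueness of expression. Put also $f'=\Ad(\delta)f$. Unfolding shows that $(\lambda,\delta)$ contributes
\begin{equation}\label{unfold}
\sum_{u\in U'(\Q)\backslash U_\lambda(\Q)}\int_{U'(\A)}\int_{[S]}\Phi_\nu(t_\lambda x_1x_2u\delta g)\,\overline{\psi_{f'}(x_1x_2)}\,dx_1\,dx_2
\end{equation}
to $E^f_\nu(g)$.

The group $t_\lambda St_\lambda^{-1}\subset\hU$ projects onto $N^{\lambda/n}_{\ge1}\subset G$, and $\Phi_\nu$ is left invariant under the kernel of this projection. The kernel contains the conjugates of the elements $\exp(Yt^n)$, $Y\in\fg^\lambda_{<n}$. So the integral over $[S]$ vanishes unless $f'$ is orthogonal to $\fg^\lambda_{<n}$, that is, unless $f'\in\fg^{\lambda/n}_{\le-1}$. In that case it replaces $\phi$ by $\phi_{\lambda/n,f''}$, where $f''$ is the component of $f'$ in $\fg^{\lambda/n}_{-1}$. This coefficient vanishes unless $|\lambda/n|\le\kappa$.

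By Lemma~\ref{extremal}~ii), only $\lambda=\mu$ and the identity coset $\delta=1$ remain. For these, $\psi_f$ is trivial on $U'$, since the roots $\alpha+n\iota$ of $U'$ have $\alpha(H_0)>1$. Averaging (\ref{unfold}) over $[U_\mu]$ now unfolds the remaining sum.
\end{proof}

\spoint\label{lower}
We deduce that the upper bound is attained somewhere.

\begin{nprop}
For every sufficiently large even integer $R$ there are an even integer $R'\in[R-2R^{2/3},R]$ and a point $g_R\in\eta\hG$, with $y(g_R)=1$ and $|H(g_R)|\le b_0$, such that
\[
\log|E_{\phi,-R'}(g_R)|\ge\Psi(R)-CR\log R .
\]
\end{nprop}

The proof takes up the rest of this section.

\tpoint{Step 1: Reduction to an integral.}
Choose an even $n$ with $|n-r^{-1}\log(R\log R)|\le1$, and put $\mu=nH_0$ and $s=Rn\kappa^2$. Then $n\asymp\log R$ and $s\tau(\cdot)=R(\mu,H(\cdot))$. Let $f$ and $m$ be given by Theorem~\ref{large}, and put $g_0=t_\mu^{-1}\eta m$. Since $t_\mu^{-1}Ut_\mu\subset\hU$, formula (\ref{trans}) gives
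\begin{equation}\label{y0}
\log y(g_0)=(\mu,H(m))-\tfrac r2\kappa^2n^2=O(n^2).
\end{equation}
In Proposition~\ref{onecell} take $g=g_0$ and substitute $t_\mu xt_\mu^{-1}=(\eta m)v(\eta m)^{-1}$. The group $V_\mu$ has $O(n)$ roots, each of which is $O(n)$ on $r\dd+H(m)$, so the Jacobian is $e^{O(n^2)}$. We obtain
\begin{equation}\label{supJ}
\sup_{x\in\hU_1(\R)}|E_{\phi,\nu}(xg_0)|\ge e^{-Cn^2}|J(\nu)|,
\end{equation}
where $J$ is the entire function
\[
J(\nu)=\int_{V_\mu(\A)}e^{-\nu L(v)}\phi_f(m\,\sm(v))\,dv .
\]

\tpoint{Step 2: Two estimates for $J$.}
Let $\Sigma=\{i\iota-\alpha:1\le i<\alpha(\mu)\}$, so that $V_\mu$ has roots $-\Sigma$. This is the set of positive real roots $\beta$ with $\la\Lambda+\mu,\beta^\vee\ra<0$. It therefore equals $\{\beta>0:w^{-1}\beta<0\}$, where $w$ is the shortest element of $t_\mu W$. Let $\widehat\rho$ be the affine Weyl vector and $\zeta^*$ the completed Riemann zeta function. For a real weight $\chi$, the Gindikin--Karpelevich formula (see \cite{G2}) reads
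\begin{equation}\label{GK}
\int_{V_\mu(\A)}e^{\la\chi,\hH(v)\ra}dv=\prod_{\beta\in\Sigma}\frac{\zeta^*(x_\beta)}{\zeta^*(x_\beta+1)},\qquad x_\beta=\la\chi-\widehat\rho,\beta^\vee\ra .
\end{equation}
The integrand is positive, so the usual reduction to rank one is valid whenever all $x_\beta>1$. Note that $\zeta^*(x)/\zeta^*(x+1)=\sqrt{2\pi/x}\,(1+O(1/x))$ as $x\to\infty$. Note also that $|\Sigma|$, $\la\Lambda,\beta^\vee\ra$ and $\la\widehat\rho,\beta^\vee\ra$ all lie between $1$ and $Cn$.

First take $\chi=-R(\Lambda+\mu)$. Then $x_\beta\ge R-Cn$, so the product in (\ref{GK}) is at most $1$. Together with (\ref{lb}) and $L\ge0$, this shows that
\begin{equation}\label{Jup}
|J(\nu)|\le2|\phi_f(m)|\qquad(\re\nu\ge-R).
\end{equation}
Next let $I(\nu)=\int e^{-\nu L(v)}dv$ and $\nu_1=Rn^3$, so that $s/\nu_1=O(n^{-2})$. Taking $\chi=\nu\Lambda$ in (\ref{GK}), we find for any fixed $C_1$ that
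\[
I(\nu_1)\ge e^{-Cn^2}\qquad\text{and}\qquad\frac{I(\nu_1-C_1s)}{I(\nu_1)}=(1+O(n^{-2}))^{|\Sigma|}=1+O(1/n).
\]
For a suitable $C_1$ and all $v\in V_\mu(\A)$,
\[
|\phi_f(m\,\sm(v))-\phi_f(m)|\le C|\phi_f(m)|\,(e^{C_1sL(v)}-1).
\]
By Lemma~\ref{neg}, this follows from (\ref{lc}) when $L(v)\le c/s$ and from (\ref{lb}) otherwise. Integrating it against $e^{-\nu_1L(v)}$ gives $J(\nu_1)=\phi_f(m)I(\nu_1)(1+O(1/n))$. Hence
\begin{equation}\label{Jlow}
|J(\nu_1)|\ge e^{-Cn^2}|\phi_f(m)| .
\end{equation}

\tpoint{Step 3: Passing to the left half plane.}
Put $F(z)=J(z-R)/(2\phi_f(m))$ and $z_0=\nu_1+R$. By (\ref{Jup}), $|F|\le1$ on $\re z\ge0$. Let
\[
N=\lfloor R^{2/3}\rfloor,\qquad\mathcal B(z)=\prod_{i=1}^N\frac{z-2i}{z+2i}.
\]
Then $\mathcal B(z_0)\le\exp(-2N^2/z_0)\le\exp(-cR^{1/3}n^{-3})$, so (\ref{Jlow}) gives $|F(z_0)/\mathcal B(z_0)|\ge2$ for large $R$. Integrate $2z_0F(z)/((z^2-z_0^2)\mathcal B(z))$ along the imaginary axis, where $|\mathcal B|=1$. The residue theorem gives
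\[
\Big|\frac{F(z_0)}{\mathcal B(z_0)}+\sum_{i=1}^N\frac{F(2i)}{\mathcal B'(2i)}\,\frac{2z_0}{4i^2-z_0^2}\Big|\le\frac1{2\pi}\int_\R\frac{2z_0\,dx}{x^2+z_0^2}=1 .
\]
Here $|\mathcal B'(2i)|\ge(4N)^{-N}$ and $2z_0\le z_0^2-4i^2$. So some index $i\le N$ has $|F(2i)|\ge N^{-1}(4N)^{-N}\ge e^{-R}$. Put $R'=R-2i$.

By (\ref{supJ}) there is $g\in\hU_1(\R)g_0$ with $|E_{\phi,-R'}(g)|\ge e^{-2R}|\phi_f(m)|$. We have $y(g)=y(g_0)$ and $\log s=\log(R\log R)+O(1)$. So (\ref{y0}) and (\ref{la}) give
\begin{align*}
\log\big(|E_{\phi,-R'}(g)|\,y(g)^{R'}\big)&\ge\log|\phi_f(m)|+s\tau(m)-\tfrac r2R\kappa^2n^2-CR\\
&\ge R\kappa^2\big(n\log(R\log R)-\tfrac r2n^2\big)-CR\log R\\
&\ge\Psi(R)-CR\log R .
\end{align*}
The left side does not decrease when $g$ is replaced by the translate of Lemma~\ref{red}, and it is unchanged when $g$ is multiplied by a central element of $\hA$. These two moves produce $g_R$. \qed

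\section{Proof of the main theorem}\label{sec:ae}

\spoint\label{small}
We first show that the lower bound at $g_R$ persists at most points. Let $R$ and $R'$ be as in Proposition~\ref{lower}.

\begin{nprop}
For $b>0$ and $\lambda\ge1$, the set of $g\in\hU(\Z)\backslash\Omega_b/\hK$ with
\[
\log|E_{\phi,-R'}(g)|<\Psi(R)-\lambda R\log R
\]
has measure at most $Ce^{-c\lambda}$, uniformly in $R$.
\end{nprop}

\begin{proof}
The central coordinate changes the left side by $O(R)$, so it suffices to work on $y(g)=1$. In the coordinates of \S\ref{coords} we may assume that $g_R=u(x^*)\eta\exp H^*$, with $x^*\in[0,1]^{\mathbb N}$ and $|H^*|\le b_0$. For $x\in\prod_i[0,i^2]$ and $H\in\fh$ with $|H|\le b+b_0$, consider the curve
\[
g(\theta)=u(x^*+\theta x)\,\eta\,\exp(H^*+\theta H).
\]
Conjugation by $\eta^{-1}$ multiplies $X_i$ by $e^{-r\deg X_i}$, and $\sum_i i^2e^{-r\deg X_i}$ converges. So in a faithful representation of $G$, the loop $\eta^{-1}g(\theta)$ and its inverse are entire functions of $\theta$ with values in the power series with summable coefficients. They are bounded on $|\theta|\le3$ uniformly in $R$, $x$ and $H$. For $\theta\in[0,2]$ and small $\zeta\in\C$ we can therefore write $g(\theta+\zeta)=g(\theta)e^{Z(\zeta)}$ with $\|Z(\zeta)\|\le C|\zeta|$.

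Apply Lemma~\ref{complex} to each term of $E_{\phi,-R'}(g(\theta+\zeta))$. Since $R'$ is even, the term extends holomorphically as $q(\zeta)^{R'/2}\phi(me^{X(\zeta)})$. By Theorem~\ref{decay} and (\ref{major}), the function $F(\theta)=E_{\phi,-R'}(g(\theta))$ extends to a fixed complex neighborhood of $[0,2]$, and satisfies $\log|F|\le\Psi(R)+CR\log R$ there. On the other hand $\log|F(0)|\ge\Psi(R)-CR\log R$.

We use Cartan's estimate \cite[Lecture 11]{Le}, transferred from the disc by a conformal map. It says that if a holomorphic function on this neighborhood has modulus at most $1$, and modulus at least $e^{-A}$ at $0$, then the subset of $[1,2]$ where its modulus is below $e^{-\lambda A}$ has length at most $Ce^{-c\lambda}$. Hence for all $x$ and $H$, the set of $\theta\in[1,2]$ for which $g(\theta)$ lies in the set of the proposition has length at most $Ce^{-c\lambda}$.

Now choose $H$ and the $x_i$ independently and uniformly at random, and fix $\theta\in[1,2]$. The range of $x^*_i+\theta x_i$ contains $\lfloor\theta i^2\rfloor$ disjoint unit intervals. By \S\ref{coords}, the law of $u(x^*+\theta x)$ modulo $\hU(\Z)$ is at least the invariant measure times $\prod_i\lfloor\theta i^2\rfloor/(\theta i^2)\ge\frac14$. The law of $H^*+\theta H$ is at least a constant times Lebesgue measure on the ball of radius $b$. The proposition follows from Fubini's theorem.
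\end{proof}

\spoint
We now prove parts i) and ii) of Theorem~\ref{main}. The upper bounds are contained in Theorem~\ref{upper}. For the lower bounds, note that changing $R$ by $O(R/\log R)$ changes $\Psi(R)$ by $O(R\log R)$. Since $\Omega_b$ has positive measure, Proposition~\ref{small} with a large fixed $\lambda$ gives i).

For ii), apply that proposition to $R_k=2\lfloor e^{\sqrt k}\rfloor$, with $\lambda=(2/c)\log k\asymp\log\log R_k$. The exceptional measures are summable, and $R_{k+1}-R_k=O(R_k/\log R_k)$. The Borel--Cantelli lemma, applied for $b=1,2,\dots$, shows that almost every $g$ has the following property: for each large $R$ there is a real $R''\le R$ with $R''\sim R$ and
\begin{equation}\label{ae}
\log|E_{\phi,-R''}(g)|\ge\Psi(R)-O_g(R\log R\,\log\log R).
\end{equation}
This proves ii).

\spoint
To prove iii), fix such a $g$ and consider the subharmonic functions
\[
v_R(z)=\frac{4r}{j(\phi)R\log^2R}\,\log|E_{\phi,Rz}(g)| .
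\]
Put $v_0(z)=\max(0,-\re z)$. By Theorem~\ref{upper}, $v_R\le v_0+o(1)$ locally uniformly. The function $E_{\phi,\nu}(g)$ is a nonzero, absolutely convergent Dirichlet series, so we can write it as $\sum_i a_iy_i^\nu$ with $y_1>y_2>\cdots$ and $a_1\ne0$. It is asymptotic to its first term as $\re\nu\to+\infty$. Hence $v_R\to0$ locally uniformly on $\re z>0$.

By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, every sequence $R\to\infty$ has a subsequence along which $v_R$ converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Moreover $\limsup v_R(z_R)\le v(z)$ whenever $z_R\to z$. We have $v\le v_0$, with equality on $\re z>0$, and (\ref{ae}) gives $v(-1)\ge1$. Since $v_0$ is harmonic on $\re z<0$, the maximum principle forces $v=v_0$ there as well.

Thus $v_R\to v_0$ in $L^1_{\rm loc}$. The measures $\frac1{2\pi}\Delta v_R$ are the normalized counting measures of the zeros divided by $R$. They converge weakly to $\frac1{2\pi}\Delta v_0$, which is $\frac1{2\pi}$ times length on the imaginary axis. This limit gives mass $1/\pi$ to the unit disc, and none to its boundary or to $\{|\re z|\ge\epsilon\}$. Part iii) follows, and the proof of Theorem~\ref{main} is complete. \qed

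\appendix

\section{Upper and lower bounds for cusp forms}

This appendix concerns only the finite dimensional group $G$.

\subsection{Proof of Theorem~\ref{decay}}
Being $K$-finite and $Z(\fg)$-finite, $\phi$ is annihilated by a nonzero polynomial in the left invariant elliptic operator $\sum_aY_a^2$, where $Y_a$ is an orthonormal basis of $\fg_\R$. The functions $z\mapsto\phi(mz)$ are thus uniformly bounded solutions of a single elliptic equation with analytic coefficients. By interior analytic regularity they extend holomorphically, with a uniform bound, to a fixed neighborhood $\mathcal O'$ of $1$ in $G(\C)$. Choose a small ball $\mathcal O$ about $1$ with $\mathcal O\mathcal O\subset\mathcal O'$.

We may assume that $m=\exp(H)x$ as in (\ref{height}), and that $a=|H|/\kappa-1$ is large. Then $|H/a|>\kappa$, so the period of $\phi$ along $N=N^{H/a}_{>1}$ vanishes identically. List the roots of $N$ by decreasing height as $\beta_1,\dots,\beta_p$. Let $\phi^{(i)}$ be the period of $\phi$ along the normal subgroup of $N$ with roots $\beta_1,\dots,\beta_i$. Then $\phi^{(0)}=\phi$ and $\phi^{(p)}=0$, and each $\phi^{(i)}$ has bounded holomorphic extensions like those of $\phi$.

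Fix $z\in\mathcal O$, and consider
\[
\sigma\mapsto\phi^{(i-1)}(\exp(\sigma X_{\beta_i})mz),\qquad\sigma\in\R .
\]
This function has a period that depends only on the level of $\phi$, and its mean is $\phi^{(i)}(mz)$. Since $\|\Ad(m_\infty^{-1})X_{\beta_i}\|\le Ce^{-\beta_i(H)}\le Ce^{-a}$, it extends to a uniformly bounded holomorphic function on the strip $|\operatorname{Im}\sigma|<ce^a$. Shifting contours, as in \cite[\S11]{KO}, shows that its $k$-th Fourier coefficient is $O(\exp(-c|k|e^a))$. Therefore
\[
|\phi^{(i-1)}(mz)-\phi^{(i)}(mz)|\le C\exp(-ce^a).
\]
Summing over $i$ and using (\ref{height}) proves the theorem. \qed

\subsection{Bounds on a Siegel set for $P_{H_0}$}
From now on $\phi$ is spherical. Put $P=P_{H_0}$ and
\[
Y=P(\Q)\backslash G(\A)/K=P(\Z)\backslash G(\R)/K_\infty .
\]
The functions $\tau$ and $\phi_{H_0}$ descend to $Y$, and $P(\Q)$ permutes the $\phi_f$. The space $Y$ is covered by the set $\mathfrak S$ of elements $x\exp H$, where $x$ lies in a fixed compact subset of $U(\R)$, and $\alpha_i(H)\ge-1$ whenever $\alpha_i(H_0)=0$. On $\mathfrak S$ we have
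\begin{equation}\label{proper}
\kappa\tau\le|H|_+\qquad\text{and}\qquad|H|\le C(1+|\tau|+|H|_+).
\end{equation}
The first inequality is clear. For the second, by homogeneity it suffices to show that $H=0$ if $\tau=|H|_+=0$ and $\alpha_i(H)\ge0$ whenever $\alpha_i(H_0)=0$. Now $|H|_+=0$ means that $H=-\sum c_i\alpha_i$ with $c_i\ge0$, and $\tau=0$ forces $c_i=0$ when $\alpha_i(H_0)>0$. Hence $(H,H)=-\sum c_i\alpha_i(H)\le0$.

We have $d(xm)\ge|H(m)|_+$ for $x\in U(\A)$. So by Theorem~\ref{decay} and Cauchy's estimates, $\phi_{H_0}$, its right derivatives of any fixed order, and all the $\phi_f$ are bounded at $m$ by
\begin{equation}\label{pdecay}
C\exp\big(-ce^{|H(m)|_+/\kappa}\big).
\end{equation}
For $m\in\mathfrak S$, the $\phi_f(m)$ are the Fourier coefficients of $X\mapsto\phi_{H_0}(e^Xm)$ on the torus $\fg^{H_0}_1(\R)/\fg^{H_0}_1(\Z)$. Each derivative in $X$ costs a factor of at most $Ce^{C|H(m)|}$. Hence $\sum_f|\phi_f(m)|$ is at most $e^{C|H(m)|}$ times (\ref{pdecay}). Together with (\ref{proper}), this gives for large $s$
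\begin{equation}\label{L1}
\int_Y\sum_f|\phi_f|\,e^{s\tau}\le C\sup_{x\ge0}\exp\big((s+C)x-ce^x\big)\le e^{s\log s+Cs}.
\end{equation}
In the same way, for large $s$ the function $e^{s\tau}\phi_{H_0}$ and its first two derivatives are square integrable on $Y$, even after multiplication by $e^{|\tau|}$. Since $Y$ is complete, this justifies the integrations by parts below.

\subsection{A convexity estimate}\label{convex}
Scale the invariant metric on $G(\R)/K_\infty$ so that $H_0$ has length one, and let $\Delta$ be its Laplacian.

\begin{nlem}
Let $F\not\equiv0$ be the real or imaginary part of $\phi_{H_0}$, and suppose that $\Delta F=-\lambda F$ with $\lambda\ge0$. Then for large $s$,
\[
\mathcal I(s):=\int_YF^2e^{2s\tau}\ge e^{2s\log s-Cs}.
\]
\end{nlem}

\begin{proof}
Identify the symmetric space with the group $U(\R)\exp\fh$. Then $\nabla\tau$ is the left invariant unit vector field $H_0$. Its flow contracts the left invariant field $X_\alpha$ at the rate $\alpha(H_0)$. So $-\Hess\tau$ has eigenvalue $\alpha(H_0)$ on $X_\alpha$ and vanishes on $\fh$, and $\Delta\tau=-2\rho_0$, where $2\rho_0=\sum_{\alpha>0}\alpha(H_0)$.

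Let $u=e^{s\tau}F/\sqrt{\mathcal I(s)}$, which has norm one in $L^2(Y)$, and write $u'=\la\nabla\tau,\nabla u\ra$. The function $u$ is left invariant under the normal subgroup $N^{H_0}_{>1}(\R)$, so $X_\alpha u=0$ when $\alpha(H_0)>1$. This gives the key inequality
\begin{equation}\label{hess}
-\Hess\tau(\nabla u,\nabla u)\le|\nabla u|^2 .
\end{equation}
The eigenvalue equation reads
\[
\Delta u-2su'+(s^2+2\rho_0s+\lambda)u=0 .
\]
Integration by parts gives
\[
\int uu'=\rho_0\qquad\text{and}\qquad\int u'\Delta u=-\int\Hess\tau(\nabla u,\nabla u)-\rho_0\|\nabla u\|^2 .
\]
Pairing the equation with $u$ therefore yields $\|\nabla u\|^2=s^2+\lambda$. Pairing it with $u'$ and using (\ref{hess}) then yields
\[
2s\|u'-\rho_0u\|^2=-\int\Hess\tau(\nabla u,\nabla u)\le s^2+\lambda .
\]
Let $\bar\tau=\int\tau u^2$. Since $2u(u'-\rho_0u)=\operatorname{div}(u^2\nabla\tau)$, we have $\int(\tau-\bar\tau)u(u'-\rho_0u)=-\frac12$. By the Cauchy--Schwarz inequality,
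\[
\frac{d^2}{ds^2}\log\mathcal I(s)=4\int(\tau-\bar\tau)^2u^2\ge\frac1{\|u'-\rho_0u\|^2}\ge\frac{2s}{s^2+\lambda}.
\]
Integrating twice proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{large}}
Let $\mathcal S_\phi(s)=\sup|\phi_f(m)|e^{s\tau(m)}$, the supremum being over all $f$ and all $m\in G(\A)$. It is finite by (\ref{pdecay}). We claim that
\begin{equation}\label{S}
\mathcal S_\phi(s)\ge e^{s\log s-Cs}.
\end{equation}
Suppose first that $\phi$ is a Laplace eigenfunction. Parseval's identity gives
\[
\mathcal I(s)\le\int_Y\sum_f|\phi_f|^2e^{2s\tau}\le\mathcal S_\phi(s)\int_Y\sum_f|\phi_f|\,e^{s\tau},
\]
and (\ref{S}) follows from Lemma~\ref{convex} and (\ref{L1}). In general $\phi$ is a finite sum of eigenfunctions, each obtained by applying a polynomial in $\Delta$ to $\phi$. One of them, say $\widetilde\phi$, has $\widetilde\phi_{H_0}\not\equiv0$, and so has the same $\kappa$ and $H_0$. All the $\phi_f$ satisfy a single elliptic equation $p(\Delta)\phi_f=0$. Interior estimates on unit balls then give $\mathcal S_{\widetilde\phi}(s)\le e^{Cs}\mathcal S_\phi(s)$, which proves (\ref{S}).

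Choose $f$ and $m\in\mathfrak S$ with $|\phi_f(m)|e^{s\tau(m)}\ge\frac12\mathcal S_\phi(s)$. Then (\ref{la}) holds, and so does (\ref{lb}), because $\tau(mz)=\tau(m)+\tau(z)$. By (\ref{lb}) we have $|\phi_f|\le C|\phi_f(m)|$ on the ball of radius $2/s$ about $m$. The interior gradient estimate for $p(\Delta)$, rescaled to this ball, gives (\ref{lc}).

Finally put $x=|H(m)|_+/\kappa$. Comparing (\ref{la}) with (\ref{pdecay}) shows that $ce^x\le s\tau(m)\le sx$ for large $s$. Hence $0\le\tau(m)\le x\le2\log s$, and (\ref{proper}) gives $|H(m)|\le C\log s$. \qed

\end{document}
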